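\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{{\mathbb K}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{}^{\mathfrak p}\!D}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The injection dimension of a product of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of two or more complex projective spaces, of
total dimension $n$. We prove that $X$ admits an injective morphism to
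$\p^r$ if and only if $r\geq 2n-1$. With three or more factors, this
is two less than the dimension needed for an embedding. We also show
that the smallest separating set for the corresponding Segre product
has exactly $2n$ elements. In other words, a tensor of rank at most
one is determined by $2n$ explicit linear forms, and no smaller set of
polynomials has this property. This settles a problem of Dufresne and
Jeffries for Segre varieties. The results remain true in positive
characteristic larger than the dimension of the second largest factor,
and the lower bounds hold in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

A smooth projective variety of dimension $n$ can be embedded in
$\p^{2n+1}$ by a general projection. As a rule, one further projection
produces double points. If we are willing to give up the separation of
tangent vectors, there is more room: the centre of projection may meet
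the secant variety, provided that it meets no line joining two
distinct points. For space curves this leads to the cuspidal
projections studied by Piene \cite{pi}.

The same problem appears in invariant theory. A set of invariants of a
reductive group is \emph{separating} if it defines an injective
morphism on the quotient variety (see \cite{dk}). Such a set can be
much smaller than any set of generators, and its least possible size
is difficult to compute (cf. \cite{dj1}). With this motivation,
Dufresne and Jeffries \cite{dj2} considered the following question,
together with its analogue for affine cones:

\begin{center}
\emph{What is the least $r$ such that a given variety maps injectively to $\p^r$?}
\end{center}

We call this number the \emph{injection dimension} of $X$ and denote
it by $\gamma(X)$. For an ample line bundle $L$ on $X$, we denote by
$s(X,L)$ the least $s$ such that the affine cone over $(X,L)$ admits
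an injective morphism to $\A^s$. The components of this morphism are
not required to be homogeneous.

The central example in \cite{dj2} is
$X=\p^{a_1}\times\dots\times\p^{a_k}$, where
$1\leq a_1\leq\dots\leq a_k$ and $k\geq 2$. Put $n:=\dim(X)$. A fibre
of the first projection and the preimage of a general hyperplane of
$\p^{a_1}$ are disjoint, so
\[
2n-a_1\leq\gamma(X)\leq 2n+1.
\]
For $k=2$ it is classical that the Segre variety projects
isomorphically to $\p^{2n-1}$. For $k\geq 3$ its secant variety has
dimension $2n+1$, and general projections give only
$s(X,\O(1,\dots,1))\leq 2n+2$. Dufresne and Jeffries obtained lower
bounds for the cones over Segre--Veronese varieties, which leave a gap
for Segre products of three or more factors. Later on, G\"orlach
\cite{go} proved that an injection given by sections of a proper power
of a line bundle needs $r\geq 2n$, related the problem to tensors of
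rank two, and constructed injections into $\p^{2n}$ in several cases.

In this paper we determine the injection dimension of all these
products. We work over an algebraically closed field $\K$ of
characteristic $p\geq 0$.

\begin{theorem}\label{thm:main}
Let $X=\p^{a_1}\times\dots\times\p^{a_k}$, where $k\geq 2$ and
$1\leq a_1\leq\dots\leq a_k$, and let $n:=a_1+\dots+a_k$. Assume that
$p=0$ or $p>a_{k-1}$. Then:
\begin{itemize}
\item[(i)] $\gamma(X)=2n-1$, and the minimum is attained by a linear
projection of the Segre variety.
\item[(ii)] $s(X,\O(1,\dots,1))=2n$, and the minimum is attained by
multilinear forms.
\end{itemize}
Moreover, the inequalities $\gamma(X)\geq 2n-1$ and $s(X,L)\geq 2n$
hold for every $p$ and every ample line bundle $L$.
\end{theorem}

The cone in (ii) is the set of tensors of rank at most one in
$\K^{a_1+1}\otimes\dots\otimes\K^{a_k+1}$. It is also the quotient of
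$\K^{a_1+1}\oplus\dots\oplus\K^{a_k+1}$ by the torus
$\{\lambda_1\cdots\lambda_k=1\}$, which scales the summands. Thus (ii)
gives the least number of separating invariants for this action. In
the language of tensors we obtain:

\begin{corollary}\label{cor:tensors}
Under the hypotheses of Theorem \ref{thm:main}, the least codimension
of a linear subspace of $\K^{a_1+1}\otimes\dots\otimes\K^{a_k+1}$ all
of whose non-zero elements have rank at least three is $2n$.
\end{corollary}

We can also compare injections with embeddings:

\begin{corollary}\label{cor:embedding}
Under the hypotheses of Theorem \ref{thm:main}, let $k\geq 3$. Then
the least $r$ such that $X$ can be embedded in $\p^r$ is
$\gamma(X)+2$.
\end{corollary}

Let us describe the two halves of the proof. For the upper bound we
regard a point of $X$ as a tuple of polynomials $(f_1,\dots,f_k)$ in
one variable. Their product gives all the roots, but does not tell us
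to which factor each root belongs. The missing information is carried
by the residues of $\sum\alpha_if_i'/f_i$, for general constants
$\alpha_i$, and it costs only $n-1$ further coordinates. Sorting
factors by residues is familiar from the Rothstein--Trager method of
integration (see \cite{br}) and from the theory of logarithmic
foliations (see \cite{cgm}). The point here is that it produces a
projection with no double points at all.

For the lower bound we describe the diagonal of the cone in two ways:
as a copy of the cone, and as the zero set of the $s$ functions
$\varphi_i(x)-\varphi_i(y)$. Comparing the two descriptions at the
vertex shows that Barth's theorem \cite{ba}, in the local form studied
by Ogus \cite{og}, holds for injective morphisms. The use of the
diagonal for theorems of Barth type is due to Fulton and Lazarsfeld
\cite{fl}, following Deligne, and it is known from the work of Hamm
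and L\^e \cite{hl} that Lefschetz theorems need only topological
hypotheses on the singularities. We give a direct proof of the version
we need.

Section \ref{section:notation} lists our conventions. Section
\ref{section:preliminary} contains a lemma on residues and the theorem
of Barth type. In Section \ref{section:main} we prove the upper and
lower bounds (Theorems \ref{thm:upper} and \ref{thm:lower}), deduce
the statements above, and discuss some examples and the cases that
remain open.

\section{Notation}\label{section:notation}

Varieties are integral and points are closed. A morphism is called
injective if it is injective on points. Throughout the paper:

\medskip

$X$: smooth projective variety of dimension $n\geq 1$ over $\K$

$L$: ample line bundle on $X$

$Y$: the cone $\Spec\bigoplus_{m\geq 0}H^0(X,L^m)$, of dimension $n+1$

$o$: vertex of $Y$

$U$: the open set $Y\setminus\{o\}$, with inclusion $j:U\to Y$

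$\Lambda$: the field $\mathbb Z/\ell$, for a prime $\ell\neq p$

$\F$: the complex $Rj_*\Lambda$ on $Y$, with stalk $\F_o$ at the vertex

$h^i$: dimension of $H^i(\F_o)$ over $\Lambda$

$P_a$: space of polynomials of degree at most $a$ in $\K[z]$.

\medskip

Cohomology with coefficients in $\Lambda$ is \'etale cohomology, and
we omit Tate twists. Over $\mathbb C$ one may use the classical
topology instead. We write $\D^{\geq m}$ for the bounded constructible
complexes whose perverse cohomology, for the middle perversity,
vanishes in degrees less than $m$.

\section{Preliminary results}\label{section:preliminary}

We start with the conditions to be imposed on the residues.

\begin{definition}\label{def:admissible}
Let $k\geq 2$ and $1\leq a_1\leq\dots\leq a_k$. We say that
$\alpha=(\alpha_1,\dots,\alpha_k)\in\K^k$ is \emph{admissible} if
$\sum e_i\alpha_i\neq 0$ for every non-zero vector $e\in\mathbb Z^k$
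such that $\sum e_i=0$ and $|e_i|\leq a_i$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:admissible}
If $p=0$ or $p>a_{k-1}$, then a general $\alpha\in\K^k$ is admissible.
\end{lemma}

\begin{proof}
Let $e$ be as in Definition \ref{def:admissible}. Since $e\neq 0$ and
its entries add up to zero, there is an index $i\leq k-1$ with
$e_i\neq 0$. Then $0<|e_i|\leq a_{k-1}$, so $e_i$ is non-zero in $\K$.
Hence $\sum e_i\alpha_i=0$ defines a hyperplane of $\K^k$. There are
only finitely many such $e$, and $\K$ is infinite.
\end{proof}

\begin{lemma}\label{lem:residues}
Let $\alpha$ be admissible, and let $f_i,g_i\in P_{a_i}$ be non-zero
polynomials such that
\[
f_1\cdots f_k=g_1\cdots g_k
\qquad\text{and}\qquad
\sum_{i=1}^k\alpha_i\frac{f_i'}{f_i}=\sum_{i=1}^k\alpha_i\frac{g_i'}{g_i}.
\]
Then $f_1\otimes\dots\otimes f_k=g_1\otimes\dots\otimes g_k$.
\end{lemma}

\begin{proof}
Fix $x\in\K$ and put $e_i:=\ord_x(f_i)-\ord_x(g_i)$. Both orders lie
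between $0$ and $a_i$, so $|e_i|\leq a_i$. The first equality gives
$\sum e_i=0$. Taking residues at $x$ in the second one gives
$\sum e_i\alpha_i=0$. As $\alpha$ is admissible, $e=0$. This holds for
every $x$, so $g_i=\lambda_if_i$ for some $\lambda_i\in\K^*$. Using
the first equality again, we find $\lambda_1\cdots\lambda_k=1$.
\end{proof}

We now turn to cones. Let $\widetilde Y$ be the total space of
$L^{-1}$, that is, the relative spectrum of $\bigoplus_{m\geq 0}L^m$.
Since $L$ is ample, the natural morphism $\pi:\widetilde Y\to Y$ is
proper, contracts the zero section to $o$, and maps its complement
isomorphically onto $U$ (see \cite[\S 8.8]{ega}). In particular, $U$
is smooth.

\begin{lemma}\label{lem:cone}
Let $\phi:X\to\p^r$ be an injective morphism. Then $L:=\phi^*\O(1)$ is
ample and $s(X,L)\leq r+1$.
\end{lemma}

\begin{proof}
The morphism $\phi$ is proper and quasi-finite, hence finite, so $L$
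is ample. The $r+1$ sections defining $\phi$ give a morphism
$Y\to\A^{r+1}$ which sends $o$ to the origin. They are linear on the
fibres of $L^{-1}$ and have no common zero on $X$. Therefore the fibre
of $U$ over $x\in X$ is mapped bijectively onto the set of non-zero
vectors of the line $\phi(x)$. Distinct points of $X$ give distinct
lines, so $Y\to\A^{r+1}$ is injective.
\end{proof}

The cohomology of the cone at its vertex is given by the usual Gysin
sequence.

\begin{lemma}\label{lem:gysin}
There is a long exact sequence
\[
\cdots\to H^{i-2}(X,\Lambda)\xrightarrow{\,c_1(L)\,}H^i(X,\Lambda)\to
H^i(\F_o)\to H^{i-1}(X,\Lambda)\xrightarrow{\,c_1(L)\,}\cdots
\]
In particular, $h^0=1$.
\end{lemma}

\begin{proof}
Let $\sigma:X\to\widetilde Y$ be the zero section and let
$u:U\to\widetilde Y$ be the inclusion. Since $j=\pi\circ u$, proper
base change gives $\F_o=R\Gamma(X,\sigma^*Ru_*\Lambda)$. Consider the
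distinguished triangle
\[
\sigma^!\Lambda\to\Lambda\to\sigma^*Ru_*\Lambda\xrightarrow{+1}.
\]
The zero section is a smooth divisor in a smooth variety, so
$\sigma^!\Lambda=\Lambda[-2]$, and the first arrow is the first Chern
class of its normal bundle $L^{-1}$. The assertion follows by taking
cohomology and changing a sign.
\end{proof}

We will use three standard properties of the perverse $t$-structure
(see \cite[1.4.16, 4.2.8 and 4.1.10]{bbd}, respectively):
\begin{itemize}
\item[(P1)] For an open immersion $j$ and a closed immersion $\iota$,
the functors $Rj_*$ and $\iota^!$ preserve $\D^{\geq m}$.
\item[(P2)] If $\mathcal A\in\D^{\geq m}$ and
$\mathcal B\in\D^{\geq m'}$, then
$\mathcal A\boxtimes\mathcal B\in\D^{\geq m+m'}$.
\item[(P3)] If $\iota$ is the inclusion of the zero scheme of one
regular function, then $\iota^*$ sends $\D^{\geq m}$ to
$\D^{\geq m-1}$.
\end{itemize}
The last one is a form of Artin's vanishing theorem. It requires no
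assumption on the dimension or the singularities of the zero scheme.

\begin{theorem}\label{thm:barth}
Assume that there is an injective morphism $Y\to\A^s$. Then $h^i=0$
for $0<i\leq 2n+1-s$. Consequently, in this range the map
\[
c_1(L):H^{i-2}(X,\Lambda)\to H^i(X,\Lambda)
\]
is surjective.
\end{theorem}

\begin{proof}
Since $U$ is smooth of dimension $n+1$, the complex $\Lambda[n+1]$ is
perverse on $U$. By (P1) we have $\F\in\D^{\geq n+1}$, and by (P2)
\[
\F\boxtimes\F\in\D^{\geq 2n+2}(Y\times Y).
\]
Let $\M:=\F\otimes\F$ be the restriction of this complex to the
diagonal $\Delta\simeq Y$.

Let $\varphi_1,\dots,\varphi_s$ be the components of the given
morphism. By injectivity, the closed subscheme of $Y\times Y$ defined
by the $s$ functions $\varphi_t(x)-\varphi_t(y)$ has reduction
$\Delta$. \'Etale sheaves are unaffected by nilpotents, so $s$
applications of (P3) give
\[
\M\in\D^{\geq 2n+2-s}(Y).
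\]
Let $\iota:\{o\}\to Y$ be the inclusion. On a point the perverse
$t$-structure is the usual one. Hence (P1) yields
\begin{equation}\label{eq:costalk}
H^i(\iota^!\M)=0\qquad\text{for } i\leq 2n+1-s.
\end{equation}

On the other hand, $j^*\M=\Lambda$, so that $Rj_*j^*\M=\F$. The stalk
at $o$ of the localization triangle of $\M$ thus gives an exact
sequence
\[
H^i(\iota^!\M)\to H^i(\M_o)\to H^i(\F_o).
\]
Let $0<i\leq 2n+1-s$. By \eqref{eq:costalk} the second arrow is
injective. Since $\M_o=\F_o\otimes\F_o$ and $\Lambda$ is a field, we
get
\[
h^i\ \geq\ \dim H^i(\M_o)\ =\ \sum_{a+b=i}h^ah^b\ \geq\
h^0h^i+h^ih^0\ =\ 2h^i.
\]
Therefore $h^i=0$. The last assertion follows from Lemma
\ref{lem:gysin}.
\end{proof}

\section{Main results}\label{section:main}

Let $k\geq 2$, $1\leq a_1\leq\dots\leq a_k$ and $n=\sum a_i$. We
identify $\K^{a_i+1}$ with $P_{a_i}$ and put
$T:=P_{a_1}\otimes\dots\otimes P_{a_k}$. The Segre variety is
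projectively normal, so the cone $Y$ associated to $\O(1,\dots,1)$ is
the subvariety of $T$ consisting of the tensors
$f_1\otimes\dots\otimes f_k$.

For $\alpha\in\K^k$, define linear maps $F:T\to P_n$ and
$G:T\to P_{n-1}$ by
\[
F(f_1\otimes\dots\otimes f_k):=\prod_{i=1}^kf_i,\qquad
G(f_1\otimes\dots\otimes f_k):=\sum_{i=1}^k\alpha_if_i'\prod_{t\neq i}f_t.
\]
Both formulas are multilinear in the $f_i$, so $F$ and $G$ are well
defined. Let $F_m,G_m\in T^*$ denote their coefficients of $z^m$.

\begin{theorem}\label{thm:upper}
If $\alpha$ is admissible, then the linear map
\[
\Phi:=(F_0,\dots,F_n,G_0,\dots,G_{n-2}):T\to\K^{2n}
\]
is injective on $Y$. It induces an injective morphism
\[
\phi:\p^{a_1}\times\dots\times\p^{a_k}\to\p^{2n-1}.
\]
\end{theorem}

\begin{proof}
We first check that the omitted coefficient $G_{n-1}$ is redundant.
Let $c_i$ be the coefficient of $z^{a_i}$ in $f_i$, which may be zero.
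The coefficient of $z^n$ in $\prod f_i$ is $c_1\cdots c_k$, and the
coefficient of $z^{n-1}$ in $f_i'\prod_{t\neq i}f_t$ is
$a_ic_1\cdots c_k$. Hence
\[
G_{n-1}=\Big(\sum_{i=1}^ka_i\alpha_i\Big)F_n.
\]

Now let $v=f_1\otimes\dots\otimes f_k$ and
$w=g_1\otimes\dots\otimes g_k$ satisfy $\Phi(v)=\Phi(w)$. By the
preceding identity, $F(v)=F(w)$ and $G(v)=G(w)$. If $F(v)=0$, then
some $f_i$ and some $g_t$ vanish, because $\K[z]$ is a domain. In this
case $v=w=0$. Otherwise all the $f_i$ and $g_i$ are non-zero, and
\[
\sum_{i=1}^k\alpha_i\frac{f_i'}{f_i}=\frac{G(v)}{F(v)}
=\frac{G(w)}{F(w)}=\sum_{i=1}^k\alpha_i\frac{g_i'}{g_i}.
\]
Then $v=w$ by Lemma \ref{lem:residues}. So $\Phi$ is injective on $Y$.

In particular, $\Phi$ does not vanish on $Y\setminus\{0\}$, and $\phi$
is a morphism. If $\phi([v])=\phi([w])$, then
$\Phi(v)=\lambda\Phi(w)=\Phi(\lambda w)$ for some $\lambda\in\K^*$.
Since $\lambda w\in Y$, it follows that $v=\lambda w$.
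\end{proof}

The matching lower bound does not use the product structure.

\begin{theorem}\label{thm:lower}
Let $X$ be a smooth projective variety of dimension $n$ and Picard
number at least two, in any characteristic. Then $s(X,L)\geq 2n$ for
every ample line bundle $L$, and $\gamma(X)\geq 2n-1$.
\end{theorem}

\begin{proof}
By the Kummer sequence, $\operatorname{Pic}(X)/\ell$ injects into
$H^2(X,\Lambda)$. It also surjects onto $\operatorname{NS}(X)/\ell$,
so $\dim H^2(X,\Lambda)\geq 2$. Hence
$c_1(L):H^0(X,\Lambda)\to H^2(X,\Lambda)$ is not surjective. If $Y$
maps injectively to $\A^s$, Theorem \ref{thm:barth} forces
$2>2n+1-s$, that is, $s\geq 2n$. The second inequality follows from
the first one and Lemma \ref{lem:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Picard number of $X$ is $k\geq 2$, so Theorem \ref{thm:lower}
gives all the lower bounds. If $p=0$ or $p>a_{k-1}$, an admissible
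$\alpha$ exists by Lemma \ref{lem:admissible}. Theorem \ref{thm:upper}
then shows that the bounds in (i) and (ii) are attained as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensors}]
The tensors of rank at most two are exactly the differences of two
points of $Y$. Thus a subspace $B\subset T$ contains no non-zero
tensor of rank at most two if and only if $T\to T/B$ is injective on
$Y$. By Theorem \ref{thm:lower} this implies $\dim(T/B)\geq 2n$. By
Theorem \ref{thm:upper}, the subspace $B=\ker(\Phi)$ has the required
property, and its codimension is at most $2n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:embedding}]
A general projection embeds $X$ in $\p^{2n+1}$. In view of Theorem
\ref{thm:main}, it remains to show that every embedding
$X\subset\p^r$ has $r\geq 2n+1$. This is the usual argument of
Terracini. The hyperplane bundle is $L=\O(d_1,\dots,d_k)$ with all
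$d_i\geq 1$. Consider the embedding given by the monomial basis of
$H^0(X,L)$, and its cone $Y$.

Let $x_i,y_i$ be two of the homogeneous coordinates of $\p^{a_i}$. The
coordinate vectors indexed by $\prod x_i^{d_i}$ and $\prod y_i^{d_i}$
lie on $Y$. At either of them, the tangent space to $Y$ is spanned by
the coordinate vectors indexed by the monomials obtained from it by
changing at most one occurrence of a variable. As $\sum d_i\geq 3$, no
monomial is obtained from both. Hence the addition map on $Y\times Y$
has injective differential at this pair of smooth points, and the
secant variety has dimension $2n+1$.

The given embedding is a projection from a linear space of codimension
at most $r+1$. This space meets no secant or tangent line, so it is
disjoint from the secant variety. Therefore $r+1>2n+1$.
\end{proof}

\begin{example}\label{ex:cube}
If all the factors are lines, $\alpha$ is admissible precisely when
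its entries are distinct. So $\gamma((\p^1)^k)=2k-1$ in every
characteristic. For $k=3$ and $p\neq 2$, take $f_i=x_i+y_iz$ and
$\alpha=(0,1,-1)$. The injection $\p^1\times\p^1\times\p^1\to\p^5$ is
then given by the six forms
\begin{gather*}
x_1x_2x_3,\quad y_1x_2x_3+x_1y_2x_3+x_1x_2y_3,\quad
x_1y_2y_3+y_1x_2y_3+y_1y_2x_3,\\
y_1y_2y_3,\quad x_1(y_2x_3-x_2y_3),\quad y_1(y_2x_3-x_2y_3).
\end{gather*}
\end{example}

\begin{remark}\label{rem:tangent}
For $k\geq 3$ the centre of the projection $\phi$ meets the secant
variety in dimension at least one. By Theorem \ref{thm:upper}, no
point of this intersection lies on a line joining two distinct points
of $X$, so all of them lie on tangent lines. Such tangent lines are
easy to exhibit. Suppose that $f_1,f_2,f_3$ have a common root $x$,
and choose $(b_1,b_2,b_3)\neq 0$ with $\sum b_i=\sum\alpha_ib_i=0$.
The first order deformation which replaces $f_i$ by
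$f_i+\varepsilon b_if_i/(z-x)$, for $i=1,2,3$, changes neither $F$ nor
$G$.
\end{remark}

\begin{remark}\label{rem:grassmannian}
Theorem \ref{thm:barth} is sharp in other cases as well. Let $X$ be
the Grassmannian of lines in $\p^m$, where $m\geq 3$, so that
$n=2m-2$. Since $\dim H^2(X,\Lambda)=1$ and $\dim H^4(X,\Lambda)=2$,
Theorem \ref{thm:barth} and Lemma \ref{lem:cone} give
$\gamma(X)\geq 2n-3$. The secant variety of the Pl\"ucker embedding
has dimension $4m-7=2n-3$, so equality holds.
\end{remark}

\begin{remark}\label{rem:polarizations}
The number $s(X,L)$ does depend on $L$. If $L$ is an $\ell$-th power,
with $\ell\neq p$, then $c_1(L)=0$ in $H^2(X,\Lambda)$. Hence
$h^1\neq 0$ by Lemma \ref{lem:gysin}, and Theorem \ref{thm:barth}
gives $s(X,L)\geq 2n+1$. Together with Lemma \ref{lem:cone}, this
recovers the bound of G\"orlach quoted in the introduction. On the
other hand, the value $2n$ is not confined to Segre embeddings. The
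map
\[
\p^1\times\p^{n-1}\to\p^{2n-1},\qquad (f,g)\mapsto f^ng,
\]
on binary forms of degrees $1$ and $n-1$ is injective, because a form
of degree $2n-1$ has at most one root of multiplicity at least $n$.
Thus $s(\p^1\times\p^{n-1},\O(n,1))=2n$ for $n\geq 2$.
\end{remark}

We have not determined $s(X,L)$ for every polarization. Moreover,
residues detect multiplicities only modulo $p$, which is the reason
for the restriction on the characteristic in Theorem \ref{thm:main}.
So we are left with the following:

\begin{question}
Let $X$ be a product of at least two projective spaces, of dimension
$n$. For which ample line bundles $L$ is $s(X,L)=2n$? Does
$\p^2\times\p^2\times\p^2$ map injectively to $\p^{11}$ in
characteristic two?
\end{question}

\end{document}
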